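\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Maximal regularity for the NSBF equation]{Maximal regularity for the Navier-Stokes-Brinkman-Forchheimer equation with Dirichlet boundary conditions}
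\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B65, 35B45, 76D03}
\keywords{Brinkman-Forchheimer equation, damped Navier-Stokes equation, maximal regularity, critical exponent}

\begin{document}

\begin{abstract}
We prove maximal $L^2$-regularity for the 3D Navier-Stokes-Brinkman-Forchheimer equation in a bounded domain with Dirichlet boundary conditions, together with a dissipative estimate which is linear in the data. The growth exponent $r>3$ is arbitrary and the nonlinearity need not be a gradient. The result also holds at the critical exponent $r=3$, for a range of damping coefficients which extends strictly below the known threshold $1/4$. The linear estimate is false for every $r<3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}
The subject of this paper is the Navier-Stokes-Brinkman-Forchheimer system
\begin{equation}\label{0.eq}
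\begin{cases}
\Dt u+(u,\nabla)u+\nabla p+f(u)=\Delta u+g(t),\\
\divv u=0,\quad u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0
\end{cases}
\end{equation}
for the velocity $u$ and the pressure $p$ of a fluid in a bounded domain $\Omega\subset\R^3$ with $C^\infty$ boundary. Of the external force we require only that
\begin{equation}\label{0.g}
g\in L^2_{loc}([0,\infty),L^2(\Omega)).
\end{equation}
The nonlinearity $f\in C^1(\R^3,\R^3)$ satisfies, for all $u,\xi\in\R^3$,
\begin{equation}\label{0.f}
f'(u)\xi\cdot\xi\ge(\kappa|u|^{r-1}-L)|\xi|^2,\qquad |f'(u)|\le K|u|^{r-1}+L,
\end{equation}
where $r>1$, $\kappa,K>0$, $L\ge1$, and $|f'|$ is the operator norm. A constant vector can be moved into $\nabla p$, so we normalize $f(0)=0$. The system models flow through a porous medium, $f$ being the drag. The standard example is
\begin{equation}\label{0.ex}
f(u)=\alpha|u|^{r-1}u+\beta|u|u-\gamma u,\qquad \alpha>0,\ r>2.
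\end{equation}

In the absence of a boundary, the equation can be multiplied by $\Delta u$. This gives global strong solutions for $r>3$, and for $r=3$ provided that
\begin{equation}\label{0.quarter}
4\kappa\ge1.
\end{equation}
See Hajduk and Robinson \cite{HR} for the torus and \cite{JB} for the whole space. As far as we know, \eqref{0.quarter} has remained the best condition at $r=3$ for large data; a recent account is in \cite{Mo}.

With Dirichlet conditions this multiplication produces the term $(\nabla p,\Delta u)$, which no longer vanishes. Kalantarov and Zelik \cite{KZ} proved $H^2$-regularity for the stationary problem by estimating tangential derivatives first, and treated time-independent forces by differentiating in time. The closest work to ours is that of Stone and Zelik \cite{SZ}, who consider general forces \eqref{0.g} and the phase space
$$
\Phi:=\{u\in H^1_0(\Omega)\cap L^{r+1}(\Omega):\ \divv u=0\},\qquad \|u\|_\Phi^2:=\|\nabla u\|^2_{L^2}+\|u\|^{r+1}_{L^{r+1}}.
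$$
Their main theorem states that, if $r>3$ and $f=\nabla_uF$, then
\begin{equation}\label{0.SZ}
\|u(t)\|_\Phi^2\le Q\Big(\|u_0\|_\Phi^2e^{-\beta t}+\int_0^te^{-\beta(t-s)}\|g(s)\|_{L^2}^2\,ds\Big)
\end{equation}
for some $\beta>0$, with $Q(z)$ of order $\exp(Cz^m)$. They obtain maximal regularity, meaning that each term of \eqref{0.eq} is square integrable in space and time, for $3<r\le5$. They leave open whether maximal regularity holds for $r>5$ (even on the torus), whether the gradient structure is needed, whether $Q$ can be improved, and what happens at $r=3$. Our main result settles the first three questions and part of the fourth.

\begin{theorem}\label{Th.main}
There is a number $\kappa_*=\kappa_*(\Omega,K)\in(0,\frac14)$ with the following property. Let \eqref{0.g} and \eqref{0.f} hold, and let
\begin{equation}\label{0.range}
r>3,\qquad\text{or}\qquad r=3\ \text{ and }\ \kappa\ge\kappa_*.
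\end{equation}
Then, for every $u_0\in\Phi$, problem \eqref{0.eq} has a unique weak solution. It belongs to $C([0,\infty),\Phi)$ and satisfies
\begin{multline}\label{0.main}
\|u(t)\|_\Phi^2+\int_{(t-1)_+}^t\!\big(\|\Dt u\|_{L^2}^2+\|u\|_{H^2}^2+\|\nabla p\|_{L^2}^2+\|f(u)\|_{L^2}^2+\|(u,\nabla)u\|_{L^2}^2\big)\,ds\\
\le C\Big(1+\|u_0\|_\Phi^2e^{-t}+\int_0^te^{-(t-s)}\|g(s)\|_{L^2}^2\,ds\Big)
\end{multline}
for all $t\ge0$, where $C$ depends only on $\Omega,r,\kappa,K,L$.
\end{theorem}

The conditions on the data are necessary as well as sufficient: any solution with the regularity in \eqref{0.main} has $u_0\in\Phi$ and a force satisfying \eqref{0.g}. For the example \eqref{0.ex} with $r=3$, the theorem covers all $\alpha>\kappa_*(\Omega,1)$ and all $\beta,\gamma$. In particular, \eqref{0.quarter} is not the threshold for regularity, even in the presence of a boundary.

The range of exponents in Theorem \ref{Th.main} is optimal.

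\begin{theorem}\label{Th.sharp}
Let \eqref{0.f} hold with $1<r<3$. Then there is no constant $C$ such that
\begin{equation}\label{0.lin}
\|u(T)\|_\Phi^2\le C\Big(1+\|u_0\|_\Phi^2+\int_0^T\|g(s)\|^2_{L^2}\,ds\Big)
\end{equation}
for all smooth solutions of \eqref{0.eq} and all $T\le1$.
\end{theorem}

What remains is the case $r=3$, $0<\kappa<\kappa_*$, which we can neither prove nor disprove. We also do not compute $\kappa_*$. On the torus, however, we show that \eqref{0.quarter} can be replaced by the explicit condition $17\kappa\ge1$, see Proposition \ref{Pr.per}.

The proof of Theorem \ref{Th.main} has three ingredients. The first is that, for solenoidal $u$, the $L^2$-norm of $f(u)$ is controlled by that of its Leray projection. This is a nonlinear Calder\'on-Zygmund estimate of the kind discovered by Iwaniec \cite{Iw}, here for a Neumann problem of $q$-Laplace type. It removes the restriction $r\le5$. The second is an estimate of $\Dt u$ which uses a three-point inequality for $f$ in place of a potential. These two give a linear estimate for the equation without inertia, and for $r>3$ the inertial term is then of lower order. The third ingredient is needed at $r=3$. When $4\kappa=1$, the usual estimate of a derivative $w$ of $u$ leaves only the square $|\nabla w-\frac12u\otimes w|^2$. We show that incompressibility makes this square coercive in a weak sense, which is enough to close the estimate and then to lower $\kappa$.

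The stationary problem is treated in \S\ref{s1}, and the non-stationary problem without inertia in \S\ref{s2}. Theorem \ref{Th.main} is proved in \S\ref{s3}. Finally, \S\ref{s4} contains the proof of Theorem \ref{Th.sharp} and the periodic result.

\section{The stationary case}\label{s1}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm in $L^2(\Omega)$. Let $\mathcal D$ be the space of smooth compactly supported solenoidal fields, let $\cH$ and $\cV$ be its closures in $L^2$ and $H^1$, and let $\Pi$ be the orthogonal projection onto $\cH$. We use the following standard facts, see \cite{Ga}: $\cH^\perp=\nabla H^1$; $\cV$ consists of all solenoidal fields in $H^1_0$; $\mathcal D$ is dense in $\Phi$; and the Stokes operator $A=-\Pi\Delta$ is an isomorphism from $D(A)=H^2\cap\cV$ onto $\cH$.

In this section and the next, $r>1$ is arbitrary and $q:=(r+1)/r\in(1,2)$. The nonlinearity is a map $a\in C^1(\R^3,\R^3)$ such that
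\begin{equation}\label{1.a}
a(0)=0,\qquad a'(v)\xi\cdot\xi\ge\nu|v|_\mu^{r-1}|\xi|^2,\qquad |a'(v)|\le\nu^{-1}|v|_\mu^{r-1},
\end{equation}
where $|v|_\mu:=\mu+|v|$, $\mu\ge1$ and $\nu>0$. The constants $c,C>0$ depend only on $\Omega,r,\nu$, and not on $\mu$. Put $m(v,w):=(\mu+|v|+|w|)^{r-1}$. Integration along a segment gives
\begin{equation}\label{1.mon}
\begin{gathered}
(a(v)-a(w))\cdot(v-w)\ge c\,m(v,w)|v-w|^2\ge c|v-w|^{r+1},\\
|a(v)-a(w)|\le C\,m(v,w)|v-w|.
\end{gathered}
\end{equation}
In particular, $c|v|^r\le|a(v)|\le C|v|_\mu^r$.

We begin with the homogeneous problem without viscosity. Let $D_R$ denote either the ball $B_R=B_R(0)$ or the half-ball $B_R\cap\{y_3>0\}$.

\begin{lemma}\label{Lem.hom}
Let $v\in L^{r+1}(D_R)$ and $\pi\in W^{1,q}(D_R)$ satisfy $a(v)=\nabla\pi$. Assume that $\int v\cdot\nabla\phi=0$ for all $\phi\in W^{1,q}(D_R)$ which vanish near $\partial B_R$. Then
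$$
\Big(\fint_{D_{R/2}}|v|_\mu^{3(r+1)}\Big)^{1/3}\le C\fint_{D_R}|v|_\mu^{r+1}.
$$
\end{lemma}
\begin{proof}
By a dilation, we may take $R=1$. Choose $\eta\in C_0^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Let $e$ be a unit vector, with $e_3=0$ in the case of the half-ball. For $0<\ell<1/8$ set
$$
\delta\psi:=\frac{\psi(\cdot+\ell e)-\psi}{\ell},\qquad\bar\psi:=\int_0^1\psi(\cdot+\theta\ell e)\,d\theta,
$$
so that $\delta\psi=\partial_e\bar\psi$. By assumption, $\int\delta v\cdot\nabla(\eta^2\delta\pi)=0$. Integrating by parts in the direction $e$, as in \cite{AF}, we get
\begin{align*}
\int\eta^2\,\delta a(v)\cdot\delta v&=-\int\delta\pi\,\nabla(\eta^2)\cdot\partial_e\bar v\\
&=\int(e\cdot\delta a(v))\,\nabla(\eta^2)\cdot\bar v+\int(e\cdot\overline{a(v)})\,\partial_e\nabla(\eta^2)\cdot\bar v.
\end{align*}
With $m=m(v(\cdot+\ell e),v)$, estimates \eqref{1.mon} and the Young and H\"older inequalities yield
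$$
\int\eta^2m|\delta v|^2\le C\int_{D_{3/4}}\big(m|\bar v|^2+|\overline{a(v)}||\bar v|\big)\le C\int_{D_1}|v|_\mu^{r+1}.
$$
Applying this in small balls inside $D_1$, we see that $v\in H^1_{loc}(D_1)$ and $|v|_\mu^{r-1}|\nabla v|^2\in L^1_{loc}(D_1)$. Hence $a(v)\in W^{1,1}_{loc}$ and the chain rule holds. By Fatou's lemma,
\begin{equation}\label{1.cacc}
\int_{D_{1/2}}|v|_\mu^{r-1}|\partial_ev|^2\le C\int_{D_1}|v|_\mu^{r+1}.
\end{equation}
In the half-ball we still need $\partial_3v$. Since $a(v)$ is a gradient and $\divv v=0$,
$$
\nu|v|_\mu^{r-1}|\partial_3v|^2\le\partial_3a(v)\cdot\partial_3v=\sum_{k=1}^2\big(\partial_ka_3(v)\,\partial_3v_k-\partial_3a_3(v)\,\partial_kv_k\big).
$$
Therefore $|\partial_3v|\le C(|\partial_1v|+|\partial_2v|)$ almost everywhere, and \eqref{1.cacc} holds for all directions. It remains to apply the embedding $H^1\subset L^6$ to $|v|_\mu^{(r+1)/2}$.
\end{proof}

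The next estimate is the key to large $r$. Its proof follows the comparison method of Caffarelli and Peral \cite{CP}, in the exit-time form of Acerbi and Mingione \cite{AM}.

\begin{theorem}\label{Th.hodge}
For every $u\in\cH\cap L^\infty(\Omega)$,
\begin{equation}\label{1.hodge}
\|a(u)\|\le C\big(\mu^r+\|\Pi a(u)\|\big).
\end{equation}
\end{theorem}
\begin{proof}
Write $h:=\Pi a(u)=a(u)+\nabla p$ with $p\in H^1$, and put $F:=|u|_\mu^{r+1}$. Since $(a(u),u)=(h,u)$, we have
\begin{equation}\label{1.L1}
\int_\Omega(F+|h|^q)\le C(\mu^r+\|h\|)^q.
\end{equation}
Let $R_0>0$ be a small radius, to be fixed at the end. Set $Y:=|h|^q+R_0^qF$ and $\Omega_R(x):=\Omega\cap B_R(x)$. Until $R_0$ is fixed, the constants do not depend on it.

\emph{Step 1. Comparison.} We claim that, for $x\in\Omega$ and $R\le R_0$, there are $F_1,F_2\ge0$ such that $F\le F_1+F_2$ on $\Omega_R(x)$ and
\begin{equation}\label{1.split}
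\Big(\fint_{\Omega_R(x)}F_1^3\Big)^{1/3}\le C\fint_{\Omega_{26R}(x)}(F+Y),\qquad\fint_{\Omega_R(x)}F_2\le C\fint_{\Omega_{26R}(x)}Y.
\end{equation}
Suppose first that $B_{2R}(x)$ contains a point of $\partial\Omega$. After a rigid motion, which preserves \eqref{1.a}, this point is the origin and $\Omega$ is locally given by $x_3>\omega(x_1,x_2)$, where $\omega(0)=0$ and $\nabla\omega(0)=0$. Let $\Psi(y):=(y_1,y_2,y_3+\omega(y_1,y_2))$ and let $D$ be the half-ball $D_{12R}$. Then $\det\Psi'=1$, $|\Psi'-I|\le CR$ on $D$, and
$$
\Omega_R(x)\subset\Psi(D_{6R}),\qquad\Psi(D)\subset\Omega_{26R}(x).
$$
The field $\tilde u:=(\Psi')^{-1}u\circ\Psi$ satisfies $\int_D\tilde u\cdot\nabla\phi=0$ for all $\phi\in W^{1,q}(D)$ vanishing near $\partial B_{12R}$. Moreover,
$$
\tilde h:=a(\tilde u)+\nabla(p\circ\Psi)=(\Psi')^Th\circ\Psi+a(\tilde u)-(\Psi')^Ta(\Psi'\tilde u),
$$
so that $|\tilde h|^q\le C\,Y\circ\Psi$.

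Let $\mathcal Z\subset L^{r+1}(D)$ be the annihilator of the closed subspace $\nabla W^{1,q}(D)$ of $L^q(D)$. By the Browder-Minty theorem, there is $v\in\tilde u+\mathcal Z$ such that $a(v)$ annihilates $\mathcal Z$, that is, $a(v)=\nabla\pi$ with $\pi\in W^{1,q}(D)$. Lemma \ref{Lem.hom} applies to $v$. Since $\tilde u-v\in\mathcal Z$,
$$
\int_D(a(\tilde u)-a(v))\cdot(\tilde u-v)=\int_D\tilde h\cdot(\tilde u-v),
$$
and \eqref{1.mon} gives $\int_D|\tilde u-v|^{r+1}\le C\int_D|\tilde h|^q$. Thus \eqref{1.split} holds with $F_1\circ\Psi=C|v|_\mu^{r+1}$ and $F_2\circ\Psi=C|\tilde u-v|^{r+1}$. If $B_{2R}(x)\subset\Omega$, the same argument works in this ball, without a change of variables.

\emph{Step 2. Level sets.} Let $\Lambda\ge1$ and $J:=F+\Lambda^2Y$. Put $\lambda_0:=CR_0^{-3}\int_\Omega J$, with $C$ so large that the mean of $J$ over $\Omega_R(x)$ is at most $\lambda_0$ whenever $R\ge R_0/5$. Let $\lambda>\lambda_0$. For almost every $x$ with $F(x)>\lambda$, there is $R_x<R_0/5$ such that the mean of $J$ over $\Omega_R(x)$ equals $\lambda$ for $R=R_x$ and is smaller for $R>R_x$. By the Vitali lemma, we may select disjoint sets $\Omega_i=\Omega_{R_i}(x_i)$ of this kind such that the sets $\Omega_{5R_i}(x_i)$ cover $\{F>\lambda\}$ up to a null set.

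Apply Step 1 on each $\Omega_{5R_i}(x_i)$. The means of $F_1^3$ and $F_2$ there are at most $C\lambda^3$ and $C\Lambda^{-2}\lambda$, respectively. Where $F>\Lambda\lambda$, we have $F\le2F_2+8(\Lambda\lambda)^{-2}F_1^3$. Also, $\lambda|\Omega_i|\le2\int_{\Omega_i\cap\{J>\lambda/2\}}J$. Summing over $i$, we obtain
$$
\int_{\{F>\Lambda\lambda\}}F\le C\Lambda^{-2}\lambda\sum_i|\Omega_i|\le C\Lambda^{-2}\int_{\{J>\lambda/2\}}J.
$$
Let $s:=2/q\in(1,2)$. Multiplying by $(s-1)\lambda^{s-2}$ and integrating over $\lambda>\lambda_0$, we arrive at
$$
\int_\Omega F^s\le(\Lambda\lambda_0)^{s-1}\int_\Omega F+C\Lambda^{s-3}\int_\Omega\big(F^s+\Lambda^{2s}R_0^2F^s+\Lambda^{2s}|h|^2\big).
$$
All the integrals are finite. Fix $\Lambda$ large and then $R_0$ small, so that the terms with $F^s$ on the right are absorbed. Since $F^s=|u|_\mu^{2r}$, estimate \eqref{1.L1} now gives \eqref{1.hodge}.
\end{proof}

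We turn to the viscous term. Let $\rho\in C^\infty(\bar\Omega)$ coincide near $\partial\Omega$ with the distance to the boundary. With $e_1,e_2,e_3$ the standard basis, put
$$
\tau^k:=e_k\times\nabla\rho,\qquad Z_k:=(\tau^k,\nabla),\qquad k=1,2,3.
$$
The fields $\tau^k$ are solenoidal and tangent to $\partial\Omega$. Hence $(Z_kv,w)=-(v,Z_kw)$ for $v,w\in H^1$, and $Z_k$ maps $H^2\cap H^1_0$ into $H^1_0$. The use of tangential derivatives comes from \cite{KZ,SZ}. Estimate \eqref{1.pn} below is related to the bound for the Stokes pressure of Liu, Liu and Pego \cite{LLP}.

\begin{lemma}\label{Lem.bd}
Let $u\in D(A)$, $p\in H^1(\Omega)$, $0<\eb\le1$, and let $Z$ be one of the $Z_k$. Then, with $C=C(\Omega)$,
\begin{align}
|(\nabla p,Z^2u)|&\le C\|\nabla p\|\|u\|_{H^1},\label{1.pt}\\
|(\nabla p,\Delta u)|&\le C\|\nabla p\|\Big(\eb\|u\|_{H^2}+\eb^{-1}\sum_k\|\nabla Z_ku\|+\eb^{-1}\|u\|_{H^1}\Big),\label{1.pn}\\
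(\Delta u,Z^2u)&\ge\|\nabla Zu\|^2-C\|u\|_{H^2}\|u\|_{H^1},\label{1.lt}\\
\|\Delta u\|^2&\ge\sum_k\|\nabla\partial_ku\|^2-C\|u\|_{H^2}\|u\|_{H^1}.\label{1.ln}
\end{align}
\end{lemma}
\begin{proof}
Let $Z=(\tau,\nabla)$. The Lie derivative $\mathcal Lw:=Zw-(w,\nabla)\tau$ satisfies $\divv\mathcal Lw=Z\divv w$. Thus it maps $\mathcal D$ into itself, $\cV$ into $\cH$, and $D(A)$ into $\cV$. Therefore $(\nabla p,\mathcal L^2u)=0$, and \eqref{1.pt} follows because $\mathcal L^2-Z^2$ is of first order.

For \eqref{1.pn}, we may assume that $p$ has zero mean. Use the coordinates $(y,s)\in\partial\Omega\times(0,s_0)$, $s=\rho(x)$, in a collar of the boundary. Let $\chi(s)$ be smooth, with $\chi(0)=1$ and $\chi=0$ for $s\ge s_0/2$. Define $P(y,s):=(\chi p)(y,s/\eb^2)$ for $s<\eb^2s_0$, and $P:=0$ elsewhere. Then
$$
p-P\in H^1_0,\qquad\|\nabla_yP\|\le C\eb\|\nabla p\|,\qquad\|\partial_sP\|\le C\eb^{-1}\|\nabla p\|.
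$$
Since $\divv\Delta u=0$,
$$
|(\nabla p,\Delta u)|=|(\nabla P,\Delta u)|\le C\|\nabla p\|\big(\eb\|\Delta u\|+\eb^{-1}\|\nabla\rho\cdot\Delta u\|\big).
$$
Now \eqref{1.pn} follows from the identity
$$
\nabla\rho\cdot\Delta u=-\nabla\rho\cdot\curl\curl u=-\sum_kZ_k(\curl u)_k,
$$
as the commutators $[Z_k,\curl]$ are of first order.

The last two estimates hold for all $u\in H^2\cap H^1_0$, and by density we may take $u$ smooth. Then $(\Delta u,Z^2u)=\|\nabla Zu\|^2+([\Delta,Z]u,Zu)$, which gives \eqref{1.lt}. Finally, $\|\Delta u\|^2-\sum_k\|\nabla\partial_ku\|^2$ is the integral over $\partial\Omega$ of $|\partial_nu|^2$ times a curvature term, see \cite[\S3.1.1]{Gr}. The trace inequality bounds it by $C\|u\|_{H^2}\|u\|_{H^1}$.
\end{proof}

We can now prove the stationary result. The $H^2$-regularity itself is due to \cite{KZ,SZ}; the new point is that the bound is linear.

\begin{theorem}\label{Th.stat}
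The operator $\cA u:=Au+\Pi a(u)$ is a bijection from $D(A)$ onto $\cH$, and
\begin{equation}\label{1.stat}
\|u\|_{H^2}+\|a(u)\|\le C\big(\mu^r+\|\cA u\|\big),\qquad u\in D(A).
\end{equation}
\end{theorem}
\begin{proof}
Let $u\in D(A)$ and $G:=\cA u$, so that $-\Delta u+\nabla p+a(u)=G$ for some $p\in H^1$. Put $N:=\|u\|_{H^2}+\|a(u)\|+\|\nabla p\|$ and $d:=\mu^r+\|G\|$. Multiplication by $u$ gives $\|u\|_{H^1}\le Cd$. Theorem \ref{Th.hodge} and the equation give $N\le C(d+\|\Delta u\|)$.

Multiply the equation by $-Z_k^2u$. The nonlinear term is $(a'(u)Z_ku,Z_ku)\ge0$, so \eqref{1.pt} and \eqref{1.lt} yield $\|\nabla Z_ku\|^2\le CNd$. Next multiply by $-\Delta u$. The nonlinear term is again nonnegative, and \eqref{1.pn} yields
$$
N^2\le Cd^2+C\|\Delta u\|^2\le Cd^2+C\eb N^2+C\eb^{-1}\big(N^{3/2}d^{1/2}+Nd\big).
$$
For small $\eb$ this implies $N\le Cd$, which is \eqref{1.stat}.

The operator $\cA$ is strictly monotone and hence injective. Its range is closed, by \eqref{1.stat} and the compact embedding $H^2\subset C(\bar\Omega)$. Furthermore, $\cA:D(A)\to\cH$ is of class $C^1$, and its derivative $A+\Pi a'(u)$ is an injective compact perturbation of an isomorphism. By the inverse function theorem the range is also open, so it equals $\cH$.
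\end{proof}

\section{The non-stationary case without the inertial term}\label{s2}
This section deals with the problem
\begin{equation}\label{2.eq}
\Dt u+\cA u=G,\qquad u(0)=u_0.
\end{equation}
In view of Theorem \ref{Th.stat}, the main task is to estimate $\Dt u$. If $a$ is not a gradient, $(\cA u,\Dt u)$ is not a time derivative. Instead, we estimate its integral by dyadic refinement of Riemann sums, as in Young's theory of integration \cite{Yo}. The property of $\cA$ that we use, \eqref{2.angle} below, is a form of the angle-boundedness of Brezis and Browder \cite{BB}. Half derivatives in time have been used for linear maximal regularity in \cite{DZ}.

\begin{lemma}\label{Lem.line}
Let $u\in H^1(\R,\cH)$, let $u(t)\in D(A)$ for almost all $t$, and let $\cA u\in L^2(\R,\cH)$. Then $G:=\Dt u+\cA u$ satisfies
$$
\|\Dt u\|_{L^2(\R,\cH)}\le C\|G\|_{L^2(\R,\cH)}.
$$
\end{lemma}
\begin{proof}
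\emph{Step 1. A three-point inequality.} For all $v_1,v_2,v_3\in\R^3$,
$$
m(v_1,v_2)|v_2-v_1||v_3-v_2|\le m(v_1,v_2)|v_2-v_1|^2+3^{r-1}m(v_2,v_3)|v_3-v_2|^2.
$$
This is clear if $|v_3-v_2|\le|v_2-v_1|$. Otherwise $|v_1|\le2|v_2|+|v_3|$, and so $m(v_1,v_2)\le3^{r-1}m(v_2,v_3)$. Combining this with \eqref{1.mon}, and using the Cauchy-Schwarz inequality for the linear part, we obtain
\begin{multline}\label{2.angle}
|(\cA u_2-\cA u_1,u_3-u_2)|\\
\le C\big[(\cA u_2-\cA u_1,u_2-u_1)+(\cA u_3-\cA u_2,u_3-u_2)\big]
\end{multline}
for all $u_1,u_2,u_3\in D(A)$.

\emph{Step 2. Dyadic summation.} For $h>0$ let $\delta_h\psi(t):=\psi(t+h)-\psi(t)$ and
$$
J_h:=\frac1h\int_\R(\cA u,\delta_hu)\,dt.
$$
Then $J_h\to\int_\R(\cA u,\Dt u)\,dt$ as $h\to0$, and $J_h\to0$ as $h\to\infty$. Since $\delta_{2h}u(t)=\delta_hu(t)+\delta_hu(t+h)$, translation invariance gives
$$
J_h-J_{2h}=\frac1{2h}\int_\R\big(\delta_h(\cA u)(t),\delta_hu(t+h)\big)\,dt.
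$$
We apply \eqref{2.angle} and note that $\int_\R(\delta_h\Dt u,\delta_hu)\,dt=0$. This yields
$$
|J_h-J_{2h}|\le\frac Ch\int_\R(\delta_h(\cA u),\delta_hu)\,dt=\frac Ch\int_\R(\delta_hG,\delta_hu)\,dt.
$$
Now sum over $h=2^k$, $k\in\mathbb Z$. As $\sum_k2^{-k}|e^{i2^k\xi}-1|^2\le C|\xi|$, the Plancherel theorem gives
$$
\Big|\int_\R(\cA u,\Dt u)\,dt\Big|\le C\int_\R|\xi|\,\|\hat G(\xi)\|\,\|\hat u(\xi)\|\,d\xi\le C\|G\|_{L^2(\R,\cH)}\|\Dt u\|_{L^2(\R,\cH)}.
$$
The lemma follows from $\|\Dt u\|^2=(G,\Dt u)-(\cA u,\Dt u)$.
\end{proof}

The maximal regularity class is
\begin{gather*}
\cX_T:=H^1(0,T;\cH)\cap L^2(0,T;D(A))\cap L^{2r}((0,T)\times\Omega),\\
[u]_T^2:=\int_0^T\big(\|\Dt u\|^2+\|u\|_{H^2}^2+\|u\|_{L^{2r}}^{2r}\big)\,dt.
\end{gather*}
If $u\in\cX_T$, then $u\in C([0,T],\cV)$ and $t\mapsto u(t,x)$ is absolutely continuous for almost every $x$. It follows that $\|u(t)\|_\Phi^2$ is absolutely continuous, with derivative $(-2\Delta u+(r+1)|u|^{r-1}u,\Dt u)$. Since $L^{r+1}$ is uniformly convex, we conclude that
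\begin{equation}\label{2.trace}
\cX_T\subset C([0,T],\Phi),\qquad\|u(t)\|_\Phi^2\le\|u(0)\|_\Phi^2+C[u]_T^2.
\end{equation}

\begin{theorem}\label{Th.BF}
Let $T\le2$, $u_0\in\Phi$ and $G\in L^2(0,T;\cH)$. Then \eqref{2.eq} has a unique solution $u\in\cX_T$, and
\begin{equation}\label{2.max}
[u]_T^2\le C\Big(\mu^{2r}+\|u_0\|_\Phi^2+\int_0^T\|G\|^2\,dt\Big).
\end{equation}
\end{theorem}
\begin{proof}
By monotonicity, two solutions in $\cX_T$ satisfy
\begin{equation}\label{2.lip}
\|u_1(t)-u_2(t)\|\le\|u_1(0)-u_2(0)\|+\int_0^t\|G_1-G_2\|\,ds.
\end{equation}
This proves uniqueness.

\emph{Step 1. Smooth data.} Let $u_0\in\mathcal D$ and $G\in C_0^\infty((0,T),\cH)$, and extend $G$ by zero. Theorem \ref{Th.stat}, applied to $a(v)+v$, shows that $\cA$ is maximal monotone in $\cH$. By the K\=omura-Kato theorem \cite[Ch.~III]{Br}, problem \eqref{2.eq} has a locally Lipschitz solution $u:[0,\infty)\to\cH$ with values in $D(A)$. The operator $\cA-\nu I$ is monotone and $\cA0=0$. Comparing $u$ with zero and with its own time shifts, we see that $\|u\|$ and $\|\Dt u\|$ decay exponentially for $t>T$. By \eqref{1.stat}, $u$ is bounded in $H^2$, so $u\in\cX_T$.

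\emph{Step 2. Extension to negative times.} Let $v$ be the solution given by Step 1 with the same $u_0$, zero force, and the gradient nonlinearity $v+|v|^{r-1}v$, which satisfies \eqref{1.a} with $\mu=1$ and $\nu=\nu(r)$. Multiplying its equation by $\Dt v$, we get $\int_0^1\|\Dt v\|^2\,dt\le C\|u_0\|_\Phi^2$. Then \eqref{1.stat} gives $[v]_1^2\le C(1+\|u_0\|_\Phi^2)$. Put $u(t):=(1+t)v(-t)$ for $-1\le t\le0$, and $u(t):=0$ for $t<-1$. Since $|a(u(t))|\le C(\mu^r+|v(-t)|^r)$,
$$
\int_{-\infty}^0\|\Dt u+\cA u\|^2\,dt\le C(\mu^{2r}+\|u_0\|_\Phi^2).
$$
The extended function satisfies the assumptions of Lemma \ref{Lem.line}. Hence $\int_0^T\|\Dt u\|^2\,dt$ is bounded by the right-hand side of \eqref{2.max}. Applying \eqref{1.stat} to $\cA u=G-\Dt u$, we obtain \eqref{2.max}.

\emph{Step 3. General data.} Approximate $u_0$ in $\Phi$ and $G$ in $L^2(0,T;\cH)$ by data as in Step 1. The solutions $u_n$ converge in $C([0,T],\cH)$ by \eqref{2.lip}, and they satisfy \eqref{2.max}. Along a subsequence, $a(u_n)$ converges almost everywhere and therefore weakly in $L^2$. The limit $u$ solves \eqref{2.eq} and satisfies \eqref{2.max}.
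\end{proof}

\section{The inertial term}\label{s3}
Throughout this section, $r\ge3$ and $f$ satisfies \eqref{0.f}. We put
$$
a(u):=f(u)+2Lu,\qquad\mu:=L^{1/(r-1)}.
$$
Then \eqref{1.a} holds with $\nu$ depending only on $r,\kappa,K$.

A weak solution of \eqref{0.eq} is a weakly continuous function $u:[0,\infty)\to\cH$ which belongs to $L^2_{loc}([0,\infty),\cV)\cap L^{r+1}_{loc}([0,\infty),L^{r+1})$, takes the value $u_0$ at $t=0$, and satisfies the equation against solenoidal test functions. Since $r\ge3$, we have $u\otimes u\in L^2_{loc}(L^2)$, and so $\Dt u\in L^2_{loc}(\cV')+L^q_{loc}(L^q)$. Consequently, the energy identity is valid for a weak solution and for the difference of two of them, see \cite{KZ} and \cite[Theorem II.1.8]{CV}. Using $f(u)\cdot u\ge\frac\kappa r|u|^{r+1}-L|u|^2$, we get
\begin{multline}\label{3.en}
\|u(t)\|^2+\int_0^te^{-(t-s)}\|u(s)\|_\Phi^2\,ds\\
\le C\Big(1+\|u_0\|^2e^{-t}+\int_0^te^{-(t-s)}\|g(s)\|^2\,ds\Big).
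\end{multline}

For $u\in D(A)$, integration by parts gives
\begin{equation}\label{3.damp}
\int_\Omega|u|^{r-1}|\nabla u|^2\le-(|u|^{r-1}u,\Delta u)\le\|u\|_{L^{2r}}^r\|\Delta u\|.
\end{equation}
This will suffice for $r>3$. For $r=3$ we need the following lemma, in which $(\nabla w)_{ij}=\partial_jw_i$ and $(u\otimes w)_{ij}=u_iw_j$.

\begin{lemma}\label{Lem.crit}
Let $u\in D(A)$ and let $X$ be one of the operators $\partial_k$, $Z_k$. Put $w:=Xu$ and $E_X:=\nabla w-\frac12u\otimes w$. Then, with $C=C(\Omega)$,
$$
\|\nabla w\|^2+\big\||u||w|\big\|^2\le C\big(\|u\|_{H^2}+\|u\|_{L^6}^3\big)^{4/3}\big(\|E_X\|+\|u\|_{H^1}\big)^{2/3}.
$$
\end{lemma}
\begin{proof}
Write $X=(\zeta,\nabla)$, where $\divv\zeta=0$. Put $E:=E_X$, $N:=\|u\|_{H^2}+\|u\|_{L^6}^3$ and $e:=\|E\|+\|u\|_{H^1}$. All boundary terms below vanish, because they contain a factor $u$. By \eqref{3.damp} with $r=3$, we have $\||u||\nabla u|\|\le CN$. Hence $e\le CN$, and an integration by parts gives
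$$
\|\nabla u\|_{L^3}^3\le C\int_\Omega|u||\nabla u||\nabla^2u|\le CN^2.
$$

Since $\divv u=0$, we have $|\divv w|\le C|\nabla u|$. The identities
$$
\tr E=\divv w-\tfrac12u\cdot w,\qquad|w|\nabla|w|=E^Tw+\tfrac12(u\cdot w)w
$$
therefore show that
\begin{equation}\label{3.small}
\|u\cdot w\|+\big\|\nabla|w|\big\|\le Ce.
\end{equation}
Next, $Xw=E\zeta+\frac12(w\cdot\zeta)u$, and so
\begin{align*}
\int|w|^3&=-\int u\cdot X(|w|w)\\
&=-\int(u\cdot w)X|w|-\int|w|\,u\cdot E\zeta-\frac12\int|w||u|^2(w\cdot\zeta).
\end{align*}
The first two integrals on the right are bounded by $CNe$. In the third we write $w\cdot\zeta=X(u\cdot\zeta)-u\cdot X\zeta$ and integrate by parts:
$$
\int|w||u|^2(w\cdot\zeta)=-\int(u\cdot\zeta)\big(|u|^2X|w|+2|w|(u\cdot w)\big)-\int|w||u|^2\,u\cdot X\zeta.
$$
By \eqref{3.small}, this is also bounded by $CNe$. Thus $\|w\|_{L^3}^3\le CNe$.

One more integration by parts gives
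\begin{equation}\label{3.ibp}
((w,\nabla)u,w)=-(u\otimes w,\nabla w)-(u\cdot w,\divv w).
\end{equation}
Consequently,
\begin{align*}
\|\nabla w\|^2+\tfrac14\big\||u||w|\big\|^2&=\|E\|^2+(u\otimes w,\nabla w)\\
&\le Ce^2+\|w\|_{L^3}^2\|\nabla u\|_{L^3}\le CN^{4/3}e^{2/3}.\qedhere
\end{align*}
\end{proof}

To construct solutions, we need an a priori estimate for the family
\begin{equation}\label{3.sig}
\Dt u+\sigma(u,\nabla)u+\nabla p+f(u)=\Delta u+g,\qquad 0\le\sigma\le1.
\end{equation}

\begin{proposition}\label{Pr.apr}
There is $\kappa_*=\kappa_*(\Omega,K)\in(0,\frac14)$ such that the following holds under \eqref{0.range}. If $T\le2$, $g\in L^2(0,T;L^2)$ and $u\in\cX_T$ solves \eqref{3.sig}, then $[u]_T\le C\cR$, where
$$
\cR^2:=\mu^{2r}+\|u(0)\|_\Phi^2+\int_0^T\big(\|g\|^2+L^2\|u\|_{H^1}^2\big)\,dt
$$
and $C$ depends only on $\Omega,r,\kappa,K$.
\end{proposition}
\begin{proof}
Put $\cN:=[u]_T$ and $\cB^2:=\int_0^T\||u||\nabla u|\|^2\,dt$. By \eqref{3.damp}, $\cB$ is finite. Theorem \ref{Th.BF}, with $G=\Pi(g+2Lu-\sigma(u,\nabla)u)$, gives
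\begin{equation}\label{3.NB}
\cN\le C(\cR+\cB).
\end{equation}

\emph{Step 1. The case $r>3$.} Here $|u|^2\le\eb|u|^{r-1}+C_\eb$, so \eqref{3.damp} gives $\cB^2\le C\eb\cN^2+C_\eb\cR^2$. Together with \eqref{3.NB}, this proves the estimate.

\emph{Step 2. The case $r=3$, $\kappa\ge\frac14$: tangential directions.} We may take $\kappa=\frac14$, so that the constants in this step and the next depend only on $\Omega$ and $K$. We may also assume that $\theta:=\cR/\cN\le1$. Our goal is to bound $\theta$ from below.

By \eqref{3.damp} and the equation, $\cB+\|\nabla p\|_{L^2(0,T;L^2)}\le C\cN$. Let $\cE_X^2:=\int_0^T\|E_X\|^2\,dt$. Lemma \ref{Lem.crit} and the H\"older inequality give
\begin{equation}\label{3.int}
\int_0^T\Big(\|\nabla Xu\|^2+\big\||u||Xu|\big\|^2\Big)dt\le C\cN^{4/3}(\cE_X+\cR)^{2/3}.
\end{equation}
For $w=Xu$, we also have
\begin{equation}\label{3.sq}
\|\nabla w\|^2+(f'(u)w,w)-\sigma(u\otimes w,\nabla w)\ge\tfrac12\|E_X\|^2-L\|w\|^2.
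\end{equation}
Indeed, the left-hand side is affine in $\sigma$, and the inequality follows from \eqref{0.f} for $\sigma=0$ and for $\sigma=1$.

Let $Z=(\tau,\nabla)$ be one of the $Z_k$, and let $w=Zu$. We multiply \eqref{3.sig} by $-Z^2u\in L^2(0,T;L^2)$. Mollification in time shows that $-(\Dt u,Z^2u)=\frac12\frac d{dt}\|w\|^2$. Moreover, $-(f(u),Z^2u)=(f'(u)w,w)$. For the inertial term we use
$$
Z\big((u,\nabla)u\big)=(w,\nabla)u+(u,\nabla)w-\big((u,\nabla)\tau,\nabla\big)u,
$$
the cancellation $((u,\nabla)w,w)=0$, and \eqref{3.ibp}. They give
$$
\big|-((u,\nabla)u,Z^2u)+(u\otimes w,\nabla w)\big|\le C\big\||u||\nabla u|\big\|\,\|\nabla u\|.
$$
By \eqref{1.pt}, \eqref{1.lt} and \eqref{3.sq}, we arrive at
\begin{multline*}
\frac d{dt}\|w\|^2+\|E_Z\|^2\le2L\|w\|^2+C\|g\|\|u\|_{H^2}\\
+C\Big(\|u\|_{H^2}+\|\nabla p\|+\big\||u||\nabla u|\big\|\Big)\|u\|_{H^1}.
\end{multline*}
Integration in time yields $\cE_Z^2\le C\cN\cR=C\theta\cN^2$. By \eqref{3.int},
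\begin{equation}\label{3.tan}
\sum_k\|\nabla Z_ku\|_{L^2(0,T;L^2)}\le C\theta^{1/6}\cN.
\end{equation}

\emph{Step 3. The case $r=3$, $\kappa\ge\frac14$: all directions.} Now multiply \eqref{3.sig} by $-\Delta u$. Since $u$ vanishes on the boundary,
\begin{gather*}
-(f(u),\Delta u)=\sum_k(f'(u)\partial_ku,\partial_ku),\\
-((u,\nabla)u,\Delta u)=\sum_k((\partial_ku,\nabla)u,\partial_ku)=-\sum_k(u\otimes\partial_ku,\nabla\partial_ku).
\end{gather*}
We use \eqref{1.ln} and \eqref{3.sq}, and estimate the pressure by \eqref{1.pn} and \eqref{3.tan}. After integration in time, this gives
$$
\sum_k\cE_{\partial_k}^2\le C\big(\eb+\eb^{-1}\theta^{1/6}\big)\cN^2,\qquad0<\eb\le1.
$$
Take $\eb=\theta^{1/12}$. Then $\cE_{\partial_k}\le C\theta^{1/24}\cN$, and \eqref{3.int} implies that $\cB\le C\theta^{1/72}\cN$. Inserting this into \eqref{3.NB}, we find that $1\le C\theta^{1/72}$. Hence $\cN\le C\cR$, with $C=C(\Omega,K)$.

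\emph{Step 4. Below the threshold.} Let $C_1\ge4$ be an admissible constant in the estimate just proved, with $K+1$ in place of $K$. Define
$$
\kappa_*:=\frac14-\frac1{2C_1}.
$$
Let $r=3$ and $\kappa_*\le\kappa<\frac14$. The function $f_1(u):=f(u)+(\frac14-\kappa)|u|^2u$ satisfies \eqref{0.f} with the constants $\frac14$, $K+1$, $L$. Moreover, $u$ solves \eqref{3.sig} with the nonlinearity $f_1$ and the force $g+(\frac14-\kappa)|u|^2u$. The norm of $|u|^2u$ in $L^2(0,T;L^2)$ is at most $\cN$. Therefore
$$
\cN\le C_1\big(\cR+(\tfrac14-\kappa)\cN\big)\le C_1\cR+\tfrac12\cN,
$$
and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
\emph{Step 1. Existence.} Fix $u_0\in\Phi$ and $T\le2$. For $G\in L^2(0,T;\cH)$, let $u$ be the solution of \eqref{2.eq} given by Theorem \ref{Th.BF}, and put
$$
\mathcal K(G):=\Pi\big(g+2Lu-(u,\nabla)u\big).
$$
If $G$ varies in a bounded set, then $u$ is bounded in $L^\infty(0,T;H^1)$ by \eqref{2.trace}. By the Aubin-Lions lemma, it also stays in a compact subset of $L^2(0,T;H^{7/4})$. We have $H^{7/4}\subset L^\infty\cap W^{1,3}$ and
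$$
\|(u,\nabla)u-(v,\nabla)v\|\le\|u-v\|_{L^\infty}\|\nabla u\|+\|v\|_{L^6}\|\nabla(u-v)\|_{L^3}.
$$
Together with \eqref{2.lip}, this shows that $\mathcal K$ is a continuous compact map of $L^2(0,T;\cH)$ into itself.

Suppose that $G=\sigma\mathcal K(G)$ with $\sigma\in[0,1]$. Then $u$ solves \eqref{3.sig} with the force $\sigma g-2(1-\sigma)Lu$. The energy estimate bounds $u$ in $L^2(0,T;H^1)$ uniformly in $\sigma$. By Proposition \ref{Pr.apr}, $[u]_T$ is uniformly bounded, and hence so is $G$. The Leray-Schauder theorem gives a fixed point of $\mathcal K$, that is, a solution $u\in\cX_T$ of \eqref{0.eq}. Since $u(T)\in\Phi$, the solution can be continued to all $t\ge0$.

\emph{Step 2. Uniqueness.} Let $v$ be any weak solution with the same data, and let $w:=u-v$. The energy identity for $w$ gives
$$
\frac12\frac d{dt}\|w\|^2+\|\nabla w\|^2\le L\|w\|^2+\|u\|_{L^\infty}\|w\|\|\nabla w\|.
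$$
Since $u\in L^2_{loc}(L^\infty)$, the Gronwall inequality implies that $w=0$.

\emph{Step 3. Dissipativity.} Let $0\le t_0<t\le t_0+2$. Proposition \ref{Pr.apr}, \eqref{2.trace} and \eqref{3.en}, applied from the initial time $t_0$, give
\begin{multline}\label{3.loc}
\|u(t)\|_\Phi^2+\int_{t_0}^t\big(\|\Dt u\|^2+\|u\|_{H^2}^2+\|u\|_{L^{2r}}^{2r}\big)\,ds\\
\le C\Big(1+\|u(t_0)\|_\Phi^2+\int_{t_0}^t\|g\|^2\,ds\Big).
\end{multline}
The norms of $f(u)$, $(u,\nabla)u$ and $\nabla p$ obey the same bound, by \eqref{0.f}, \eqref{3.damp} and the equation. For $t\le2$, we obtain \eqref{0.main} by taking $t_0=0$. For $t>2$, we average \eqref{3.loc} over $t_0\in(t-2,t-1)$ and use \eqref{3.en}.
\end{proof}

\begin{corollary}
Let \eqref{0.g}, \eqref{0.f} and \eqref{0.range} hold, and let $u_0\in\cH$. Then every weak solution has the regularity of Theorem \ref{Th.main} for $t>0$, and
$$
\|u(t)\|_\Phi^2\le C\,\frac{1+t}{t}\Big(1+\|u_0\|^2e^{-t}+\int_0^te^{-(t-s)}\|g(s)\|^2\,ds\Big).
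$$
\end{corollary}
\begin{proof}
For almost every $t_0>0$ we have $u(t_0)\in\Phi$, and Theorem \ref{Th.main} applies from that time on. Average \eqref{3.loc} over $t_0\in((t-1)_+,t)$ and use \eqref{3.en}.
\end{proof}

\section{The range of the parameters}\label{s4}
We first show that the linear estimate fails below the critical exponent. The example is a truncated and rescaled version of the Euler shear flow of DiPerna and Majda \cite{DM}.

\begin{proof}[Proof of Theorem \ref{Th.sharp}]
Let $M>0$ be arbitrary. For $R>0$ put
\begin{gather*}
\Psi:=R\big(\cos(x_2-Rt\sin x_1),\,0,\,\cos x_1\big),\\
U:=\curl\Psi=R\big(0,\,\sin x_1,\,\sin(x_2-Rt\sin x_1)\big).
\end{gather*}
Then $\Dt U+(U,\nabla)U=0$. Let $T_0:=M/R$, and let $\langle\cdot\rangle$ denote the mean over a period cell. We have
$$
\langle|\nabla U(t)|^2\rangle=R^2\big(1+\tfrac14R^2t^2\big),\qquad\int_0^{T_0}\langle|\Delta U|^2\rangle\,dt\le C_MR.
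$$
Fix $R$ so large that the last integral is at most $R^2$.

Let $\chi_n$ be a smooth cut-off function which equals one on $[-2\pi n,2\pi n]^3$, vanishes outside the unit neighbourhood of this cube, and has derivatives bounded uniformly in $n$. Put
$$
V:=\curl(\chi_n\Psi),\qquad G:=\Dt V+(V,\nabla)V-\Delta V.
$$
In the cube, $V=U$ and $G=-\Delta U$. In the transition layer, whose volume is $O(n^2)$, both $\nabla V$ and $G$ are bounded uniformly in $n$ for $t\le T_0$. We can therefore fix $n$ so large that, with norms in $L^2(\R^3)$,
\begin{equation}\label{4.grow}
\|\nabla V(T_0)\|^2\ge\frac{M^2}8\Big(\|\nabla V(0)\|^2+\int_0^{T_0}\|G\|^2\,dt\Big).
\end{equation}

We may assume that $0\in\Omega$. For large $\lambda$, the field $u(t,x):=\lambda V(\lambda^2t,\lambda x)$ is compactly supported in $\Omega$. It solves \eqref{0.eq} up to the time $T:=T_0\lambda^{-2}\le1$, with $p=0$ and $g=\lambda^3G(\lambda^2t,\lambda x)+f(u)$. The rescaling multiplies each of the three quantities in \eqref{4.grow} by $\lambda$. On the other hand, since $r<3$,
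$$
1+\|u(0)\|_{L^{r+1}}^{r+1}+\int_0^T\|f(u)\|^2\,dt=O(1+\lambda^{r-2}+\lambda^{2r-5})=o(\lambda).
$$
Dividing \eqref{0.lin} by $\lambda$ and letting $\lambda\to\infty$, we get $C\ge M^2/8$. As $M$ is arbitrary, no such $C$ exists.
\end{proof}

\begin{remark}
Theorem \ref{Th.sharp} concerns the linear estimate and does not assert blow-up. For small $r$, blow-up follows from the recent preprints \cite{OAI} and \cite[Corollary 1.3]{LR}, which we do not use elsewhere. They provide a finite-energy solution of the Navier-Stokes equations on $\R^3\times[0,1)$ which starts from rest, is supported in a fixed compact set, has a smooth compactly supported force, and satisfies $\|u(t)\|_{L^\infty}\ge c(1-t)^{-1/2}$ near $t=1$. Rescale it so that its support lies in $\Omega$. The energy bound gives $u\in L^{10/3}$ in space and time. Thus, for $r\le5/3$, the term $f(u)$ can be added to the force without violating \eqref{0.g}. This yields a solution of \eqref{0.eq} which is not in $L^2(H^2)$.
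\end{remark}

We conclude with an explicit improvement of \eqref{0.quarter} in the periodic case. It starts from Betchov's identity \cite{Be}, whose use in regularity questions is discussed in \cite{Mi}.

\begin{proposition}\label{Pr.per}
Consider \eqref{0.eq} on the torus $\mathbb T^3$. Let \eqref{0.g} and \eqref{0.f} hold with $r=3$ and $\kappa\ge1/17$. Then, for every solenoidal $u_0\in H^1$, there is a unique weak solution, and it belongs to $H^1(0,T;L^2)\cap L^2(0,T;H^2)$ for all $T>0$.
\end{proposition}
\begin{proof}
The main point is the following inequality for smooth periodic solenoidal fields:
\begin{equation}\label{4.c0}
|((u,\nabla)u,\Delta u)|\le c_0\big\||u||\nabla u|\big\|\,\|\Delta u\|,\qquad c_0:=\frac49\Big(\frac12+\frac1{\sqrt3}\Big).
\end{equation}
Let $M:=\nabla u=S+W$, with $S$ symmetric and $W$ antisymmetric. Matrix norms in the proof of \eqref{4.c0} are Euclidean. We have
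$$
\int(\tr S^3+3\tr SW^2)=\int\tr M^3=3\int\det M=0,
$$
and therefore
$$
((u,\nabla)u,\Delta u)=-\int\tr(M^2M^T)=-\int(\tr S^3-\tr SW^2)=-\frac43\int\tr S^3.
$$
As $S$ is trace-free, $|\tr S^3|\le|S|^3/\sqrt6$ and $|S\xi|\le\sqrt{2/3}\,|S||\xi|$. Moreover, $\divv S=\frac12\Delta u$ and $\|\nabla S\|^2=\frac12\|\Delta u\|^2$. Hence
$$
\int|S|^3=-\int u\cdot\big(\tfrac12|S|\Delta u+S\nabla|S|\big)\le\Big(\frac12+\frac1{\sqrt3}\Big)\big\||u||S|\big\|\,\|\Delta u\|.
$$
Next, $\tr M^2=\divv((u,\nabla)u)$, so $\int|u|^2\tr M^2=-2\int u\cdot M^2u$. It follows that
$$
\int|u|^2\tr M^2=\int\Big(\frac13|u|^2\tr M^2-\frac43\,u\cdot M^2u\Big).
$$
At a given point, choose an orthonormal basis with $u=|u|e_1$. The last integrand is then
$$
|u|^2\Big(-M_{11}^2-\frac23\sum_{j>1}M_{1j}M_{j1}+\frac13\sum_{j,k>1}M_{jk}M_{kj}\Big)\le\frac13|u|^2|M|^2.
$$
Since $|S|^2=\frac12(|M|^2+\tr M^2)$, we get $\||u||S|\|^2\le\frac23\||u||\nabla u|\|^2$. Combining these estimates, we obtain \eqref{4.c0}.

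Now multiply the Fourier-Galerkin approximations by $-\Delta u$. By \eqref{0.f}, \eqref{4.c0} and the Young inequality,
$$
\frac12\frac d{dt}\|\nabla u\|^2+\Big(1-\frac{c_0^2}{4\kappa}\Big)\|\Delta u\|^2\le L\|\nabla u\|^2+\|g\|\|\Delta u\|.
$$
Here $c_0^2<0.23<4/17\le4\kappa$. Together with the energy estimate, this bounds the approximations in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. Since $r=3$, the terms $f(u)$, $(u,\nabla)u$ and $\Dt u$ are then bounded in $L^2(0,T;L^2)$, and we can pass to the limit. Uniqueness follows as in Step 2 of the proof of Theorem \ref{Th.main}.
\end{proof}

\end{document}
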